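# A calibration proof of the isoperimetric inequality with weights $|x|^kx_N^\alpha$ and $|x|^lx_N^\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvino, Brock, Chiacchio, Mercaldo and Posteraro proved that, in three ranges of the exponents, centred half-balls minimize the perimeter with density $|x|^kx_N^\alpha$ for a given volume with density $|x|^lx_N^\alpha$. We prove their full theorem by writing down a vector field and applying the divergence theorem. The proof is self-contained. It uses no symmetrization and assumes no isoperimetric or functional inequality.

## 1. Introduction

Let $N\ge2$, $\alpha>0$ and $k,l\in\mathbb R$. Let $H=\{x\in\mathbb R^N:x_N>0\}$ and $B^+=\{x\in H:|x|<1\}$. Put

$$D=N+\alpha,\qquad \beta=k+D-1,\qquad \gamma=l+D,$$

$$\kappa=\int_{\mathbb S^{N-1}\cap H}x_N^\alpha\,d\mathcal H^{N-1}
=B\Big(\frac{N-1}2,\frac{\alpha+1}2\Big)\frac{\pi^{(N-1)/2}}{\Gamma(\frac{N-1}2)}.$$

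A *smooth set* is an open set $\Omega\subset H$ with $C^1$ boundary in $H$. It may be unbounded, and nothing is assumed at $\partial H$. We write $\partial\Omega$ for the boundary in $H$, since the weight vanishes on the rest.

**Theorem** ([1, Theorem 1.1]). *Let $\gamma>0$, and assume one of the following:*

- *(i) $l+1\le k$;*
- *(ii) $k\le l+1$ and $l\,\frac{D-1}{D}\le k\le0$;*
- *(iii) $0\le k\le l+1$ and $l\le \dfrac{\beta^3}{\beta^2-(D-1)^2/D}-D$.*

*Then every smooth set $\Omega$ of finite weighted volume satisfies*

$$\int_{\partial\Omega}|x|^kx_N^\alpha\,d\mathcal H^{N-1}\ \ge\ \gamma^{\beta/\gamma}\kappa^{1-\beta/\gamma}\Big(\int_\Omega|x|^lx_N^\alpha\,dx\Big)^{\beta/\gamma}.\tag{1}$$

*Equality holds for half-balls centred at the origin.*

Finiteness of the volume is implicit in [1]. It is necessary, as $\Omega=H$ shows.

### Previous results

The case $k=l=0$ is due to Maderna and Salsa [11] in the plane, and to Brock, Chiacchio and Mercaldo [4] and Cabré and Ros-Oton [5] in general.

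The only proof of the whole theorem that I know is the original one, which adapts [3].

- Case (i) is proved in [2] by the divergence theorem and the Hardy–Littlewood inequality.
- For (ii) and (iii), the authors quote the case $k=l=0$. They pass from sets to functions by the coarea formula and Minkowski's integral inequality, and then apply a change of variables due to Horiuchi [8].
- Case (iii) also needs an interpolation inequality, the starshaped rearrangement, a weighted Pólya–Szegő inequality of Landes [10], Hardy's inequality, a Hölder estimate for starshaped sets, and an approximation argument to return to sets.

For $\alpha=0$ on the whole space, the bound in (iii) has been improved to the stability threshold by McGillivray [12] for $N=2$, and in a recent preprint of Fan, Li and Zhang [6] for $N\ge3$. Through sets of revolution, the latter result also applies to integer $\alpha$. Its proof requires existence and regularity of minimizers, symmetrization, second variation and a Bochner argument.

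### What is new

The contribution here is the proof; the range of exponents is that of [1]. Cases (ii) and (iii) follow together from the single vector field (10), through one pointwise bound on its length and one on its divergence. Of the tools listed above, only the divergence theorem and the substitution $|x|\mapsto|x|^m$ remain. In particular, the case $k=l=0$ is proved along the way. Section 4 shows that the field also gives uniqueness of the minimizer on the boundary of range (iii) when $k>0$.

The borrowed ideas are these. The use of Knothe's map [9] in isoperimetry is Gromov's [7]. The weight $x_N^\alpha$ is absorbed by the weighted arithmetic–geometric mean inequality (AM–GM), as in [5, 13]. The substitution is Horiuchi's. The number $A$ below is the interpolation exponent of [1, 3], and (11) is a pointwise dual counterpart of their interpolation step.

## 2. Notation and two standard tools

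Write $r=|x|$, $\theta=x/r$, $w=x_N^\alpha/\kappa$ and $d\mu=w\,dx$. Set

$$P(\Omega)=\int_{\partial\Omega}r^kw\,d\mathcal H^{N-1},\qquad V(\Omega)=\int_\Omega r^l\,d\mu .$$

Then (1) reads

$$P(\Omega)\ge(\gamma V(\Omega))^{\beta/\gamma}.\tag{2}$$

A dilation by $t$ multiplies $P$ by $t^\beta$ and $V$ by $t^\gamma$. Also $P(B^+)=\gamma V(B^+)=D\mu(B^+)=1$. Hence centred half-balls give equality.

Define

$$\sigma=\gamma-\beta=l+1-k,\qquad A=D\Big(1-\frac\beta\gamma\Big)=\frac{D\sigma}\gamma,\qquad m=\frac\beta{D-1}=1+\frac k{D-1}.$$

Condition (i) says $A\le0$. Condition (ii) says $m\le1$ and $0\le A\le1$. Condition (iii) says $m\ge1$ and $0\le A\le m^{-2}$. In each case $A\le1$, which forces $\beta>0$ and $m>0$. So the three conditions together amount to

$$A\le1\quad\text{and}\quad Am^2\le1.\tag{3}$$

The weighted divergence is

$$\operatorname{Div}Z=w^{-1}\operatorname{div}(wZ)=\operatorname{div}Z+\alpha Z_N/x_N.$$

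For a function $u$ and a field $W\perp\theta$, polar coordinates give

$$\operatorname{Div}\big(r^k(u\theta+W)\big)=r^{k-1}\big(r\partial_ru+(k+D-1)u+\operatorname{Div}_SW\big).\tag{4}$$

Here $\operatorname{Div}_SW=\theta_N^{-\alpha}\operatorname{div}_{\mathbb S^{N-1}}(\theta_N^\alpha W)$ is taken in the variable $\theta$, with $r$ fixed.

**Lemma 1** (divergence theorem). *Let $\Omega$ be a smooth set with outer normal $\nu$ and with $V(\Omega),P(\Omega)<\infty$. Let $Z\in C^1(H;\mathbb R^N)$ satisfy $\operatorname{Div}Z\ge0$ and $|Z|\le r^k$ on $H$, and $|Z|\le Cr^{l+1}$ for $r\ge1$. Then*

$$\int_\Omega\operatorname{Div}Z\,d\mu=\int_{\partial\Omega}(Z\cdot\nu)\,w\,d\mathcal H^{N-1}\le P(\Omega).$$

*Proof.* Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The function

$$\zeta=\eta(\theta_N/\varepsilon)\,\eta(r/\varepsilon)\,\eta(2R/r),\qquad 0<\varepsilon<1<R,$$

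has compact support in $H$. Apply the ordinary divergence theorem to $\zeta wZ$. Differentiating the three factors of $\zeta$ in turn bounds the error term:

$$\int_\Omega|Z||\nabla\zeta|\,d\mu\le C'\big(\varepsilon^\alpha R^\beta+\varepsilon^\beta+V(\Omega\cap\{r\ge R\})\big).$$

Let $\varepsilon\to0$ and then $R\to\infty$, using monotone convergence in $\Omega$ and dominated convergence on $\partial\Omega$. ∎

**Lemma 2** (Knothe's map). *Let $E\subset H$ be compact with $\mu(E)<1/D$. There is a smooth map $T:H\to B^+$ with $\operatorname{Div}T\ge0$ on $H$ and $\operatorname{Div}T\ge D$ on $E$.*

*Proof.* Choose $h>0$ with $h\ge1$ on $E$ and $\int_Hh\,d\mu=1/D$, by adding a positive multiple of $e^{-|x|^2}$ to a cutoff function of $E$ in $C_c^\infty(H)$.

Let $f$ be either of the probability densities $Dhw$ on $H$ and $Dw$ on $B^+$, extended by zero. Let $f_i$ be its marginal density in the first $i$ coordinates, with $f_0=1$. Put

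$$U_i(x)=\frac{1}{f_{i-1}(x_1,\dots,x_{i-1})}\int_{-\infty}^{x_i}f_i(x_1,\dots,x_{i-1},t)\,dt .$$

These functions are smooth. For the first density this is clear from the form of $h$. For the second, by homogeneity, $U_i$ is a smooth function of $x_i/(1-x_1^2-\dots-x_{i-1}^2)^{1/2}$.

Each $U_i$ depends only on $x_1,\dots,x_i$, and it increases from $0$ to $1$ in $x_i$ with derivative $f_i/f_{i-1}>0$. So $U$ is a triangular diffeomorphism from $H$, respectively $B^+$, onto $(0,1)^N$, with Jacobian $f$.

Let $T$ be the first of these two maps followed by the inverse of the second. Then $T$ is triangular, $\partial_iT_i>0$, and $w(T)\prod_i\partial_iT_i=hw$. By AM–GM,

$$\operatorname{Div}T=\sum_i\partial_iT_i+\alpha\frac{T_N}{x_N}\ \ge\ D\Big[\Big(\frac{T_N}{x_N}\Big)^{\alpha}\prod_i\partial_iT_i\Big]^{1/D}=Dh^{1/D}.\qquad∎$$

## 3. Proof of the theorem

We may assume $V(\Omega)>0$ and $P(\Omega)<\infty$. For a bounded continuous function $g\ge0$ on $(0,\infty)$, formula (4) shows that

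$$\varphi(r)=\beta r^{-\beta}\int_0^rt^{\beta-1}g(t)\,dt\qquad\text{satisfies}\qquad\operatorname{Div}(r^k\varphi\,\theta)=\beta r^{k-1}g.\tag{5}$$

### The case $A\le0$

Here $\sigma\le0$. Dilate $\Omega$ so that $V(\Omega)=V(B^+)$, and take $g=\min(1,r^\sigma)$. Then $0\le\varphi\le\min(1,\frac\beta\gamma r^\sigma)$, so Lemma 1 applies to $Z=r^k\varphi\,\theta$.

The function $\operatorname{Div}Z-\beta r^l$ is nonpositive in $B^+$ and zero outside. Its integral over $\Omega$ is therefore at least its integral over $B^+$. Since the two volumes agree,

$$P(\Omega)\ge\int_\Omega\operatorname{Div}Z\,d\mu\ge\int_{B^+}\operatorname{Div}Z\,d\mu=\beta\int_{B^+}r^{k-1}d\mu=1.$$

This is (2).

### The case $0<A\le1$

**Step 1: the radial part.** Take $g=(r^\sigma-Ar^m)_+$ in (5). We claim that

$$0\le\varphi\le1-A.\tag{6}$$

The weights $1-A$ and $A\frac{D-1}D$ have sum $\beta/\gamma$. With these weights, the mean of $0$ and $m$ is $A\gamma/D=\sigma$. So AM–GM gives

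$$\frac\beta\gamma\,t^\sigma\le(1-A)+A\frac{D-1}D\,t^m\qquad(t>0).\tag{7}$$

If $A=1$, then $\sigma=m$ and $\varphi=0$. If $A<1$, then $0<\sigma<m$, so $g$ is positive exactly on a bounded interval $(0,r_0)$. Put $t=\min(r,r_0)$. Using $\beta+m=mD$ and then (7), we get

$$\varphi(r)=\Big(\frac tr\Big)^\beta\Big(\frac\beta\gamma\,t^\sigma-A\frac{D-1}D\,t^m\Big)\le1-A.$$

This proves (6).

**Step 2: the field.** Fix a compact set $K\subset\Omega$ of positive measure and a number $\lambda\in(0,1)$. It suffices to prove

$$P(\Omega)\ge\lambda^{1-\beta/\gamma}(\gamma V(K))^{\beta/\gamma},\tag{8}$$

since we can then let $\lambda\uparrow1$ and $K\uparrow\Omega$.

Let $\Phi(x)=r^m\theta$. Inequality (8) is invariant under dilating $\Omega$ and $K$ together, so we may assume that

$$\mu(\Phi(K))=m\int_Kr^{k-1+m}\,d\mu$$

equals $\lambda/D$. Let $T$ be the map of Lemma 2 for $E=\Phi(K)$, and write

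$$T(\Phi(x))=u\theta+W,\qquad W\perp\theta,\qquad u^2+|W|^2\le1.$$

Apply (4) to $T$, with $k=0$ and radial variable $s=r^m$, and multiply by $ms$. Since $ms\,\partial_s=r\partial_r$ and $m(D-1)=\beta$, this gives

$$r\partial_ru+\beta u+m\operatorname{Div}_SW=m\,r^m\,(\operatorname{Div}T)\circ\Phi.\tag{9}$$

Now define

$$\boxed{\,Z=r^kX,\qquad X=A\,(u\theta+mW)+\varphi(r)\,\theta.\,}\tag{10}$$

**Step 3: its length.** Cauchy–Schwarz and (6) give

$$(Au+\varphi)^2\le(A+\varphi)(Au^2+\varphi)\le Au^2+\varphi.$$

By (3) we have $A^2m^2\le A$. Hence

$$|X|^2=(Au+\varphi)^2+A^2m^2|W|^2\le A(u^2+|W|^2)+\varphi\le A+\varphi\le1.\tag{11}$$

So $|Z|\le r^k$, and $r^k\le r^{l+1}$ for $r\ge1$.

**Step 4: its divergence.** By (4), (5) and (9),

$$\operatorname{Div}Z=r^{k-1}\big(Am\,r^m(\operatorname{Div}T)\circ\Phi+\beta g\big)\ge0\quad\text{on }H.$$

On $K$ we have $(\operatorname{Div}T)\circ\Phi\ge D$. Since $g\ge r^\sigma-Ar^m$ and $mD-\beta=m$, it follows that

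$$\operatorname{Div}Z\ge Am\,r^{k-1+m}+\beta r^l\quad\text{on }K.$$

Lemma 1 now gives

$$P(\Omega)\ge\int_{\partial\Omega}(Z\cdot\nu)\,w\,d\mathcal H^{N-1}\ge\int_K\operatorname{Div}Z\,d\mu\ge A\,\mu(\Phi(K))+\beta V(K).\tag{12}$$

The right side equals $\big(1-\frac\beta\gamma\big)\lambda+\frac\beta\gamma\cdot\gamma V(K)$. By AM–GM this is at least $\lambda^{1-\beta/\gamma}(\gamma V(K))^{\beta/\gamma}$. This proves (8), and with it the theorem. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**Proposition** (uniqueness). *Under the hypotheses of the theorem, suppose that $A<1$, that is, $k>l(D-1)/D$. If a smooth set with $0<V(\Omega)<\infty$ gives equality in (1), then it is a centred half-ball up to a null set.*

This includes equality in the upper bound for $l$ in (iii) when $k>0$. The uniqueness statement in the arXiv version of [1] requires that bound to be strict.

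*Proof.* Let $A<0$, and normalize as in Section 3. Then $\operatorname{Div}Z-\beta r^l<0$ in $B^+$, so equality forces $\mu(B^+\setminus\Omega)=0$. As the volumes agree, $\Omega=B^+$ up to a null set.

Let $A=0$. Then $Z=r^k\theta$, and equality in Lemma 1 forces $\nu=\theta$ on $\partial\Omega$. So the indicator function of $\Omega$ is a nonincreasing function of $r$ alone.

Let $0<A<1$. By (12) with $\lambda=1/2$ and scaling, $P(\Omega)\ge c\,\mu(\Phi(K))^{(D-1)/D}$ for all compact $K\subset\Omega$, with $c>0$ independent of $K$. So $\mu(\Phi(\Omega))$ is finite, and we dilate $\Omega$ to make it equal to $1/D$.

Every compact $K\subset\Omega$ now has $\mu(\Phi(K))<1/D$, so (12) holds for it. Use the bound $|X|^2\le A+\varphi$ from (11), and let $K\uparrow\Omega$:

$$\int_{\partial\Omega}\sqrt{A+\varphi(r)}\;r^kw\,d\mathcal H^{N-1}\ \ge\ \frac AD+\beta V(\Omega)\ \ge\ (\gamma V(\Omega))^{\beta/\gamma}=P(\Omega).$$

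Inequality (7) is strict for $t\ne1$, so Step 1 gives $A+\varphi(r)<1$ for $r\neq1$. Hence $\partial\Omega$ lies in the unit sphere. Since $0<V(\Omega)<\infty$, we conclude that $\Omega=B^+$. ∎

**Sets of finite perimeter.** The proof of (1) uses the regularity of $\Omega$ only through the divergence theorem for compactly supported fields. It therefore applies unchanged to sets of locally finite perimeter in $H$, with the reduced boundary in place of $\partial\Omega$.

**Monomial weights.** Replace $H$ by the positive orthant and $x_N^\alpha$ by $\prod_ix_i^{a_i}$ with all $a_i>0$. Set $D=N+\sum_ia_i$, and redefine $\kappa$ accordingly. In Lemma 1, use one factor $\eta(\theta_i/\varepsilon)$ for each face. In Lemma 2, apply AM–GM to $\sum_i\partial_iT_i+\sum_ia_iT_i/x_i$. Section 3 is unchanged. This proves the orthant theorem stated at the end of [1], whose details are left there to the reader.
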